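# A short proof of the Kurlberg–Wigman theorem on the Nazarov–Sodin constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurlberg and Wigman proved that the Nazarov–Sodin constant of a band-limited planar Gaussian field depends continuously on the spectral measure. They deduced that its values for arithmetic random waves fill an interval $[0,d_{\max}]$, and showed that it vanishes there only at the two Cilleruelo measures. We give a short proof of these results at full strength. It rests on one random variable, the reciprocal area of the nodal domain containing the origin, and on a bound for it that comes from Taylor's formula.

## 1. Results and previous work

Let $\mathcal P$ be the set of probability measures on the closed unit disc that are invariant under $\xi\mapsto-\xi$. It is convex, and it is compact and metrisable in the weak-* topology. For $\rho\in\mathcal P$, let $f_\rho$ be the smooth centred Gaussian field on $\mathbb R^2$ with
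$$\mathbb E[f_\rho(x)f_\rho(y)]=\int e^{2\pi i\,\xi\cdot(x-y)}\,d\rho(\xi).$$

For a continuous function $g$, let $N(g;\Omega)$ be the number of components of $g^{-1}(0)$ contained in $\Omega$. A *domain* of $g$ is a component of $\{g\ne0\}$. Let $G_x(g)$ be the domain containing $x$, or the empty set if $g(x)=0$. Writing $|\cdot|$ for area, put
$$G(g)=G_0(g),\qquad \Phi(g)=\frac1{|G(g)|}\in[0,\infty],\qquad c(\rho)=\mathbb E\,\Phi(f_\rho).$$

Let $\mathcal P_{\rm symm}$ be the set of probability measures on the unit circle that are invariant under rotation by $\pi/2$ and complex conjugation. The Cilleruelo measure $\nu_0$ is uniform on $\{\pm1,\pm i\}$, and $\nu_{\pi/4}$ is its rotation by $\pi/4$.

**Theorem A (the plane).**

1. For every $\rho\in\mathcal P$ and every open disc or square $\Omega$ of perimeter $L$,
$$0\le c(\rho)|\Omega|-\mathbb E N(f_\rho;\Omega)\le 4L+1.$$
Thus $c(\rho)$ is the Nazarov–Sodin constant, normalised per unit area as in [KW2].
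2. The function $c:\mathcal P\to[0,\infty)$ is continuous.
3. If $\rho\in\mathcal P$ is supported on the unit circle, then $c(\rho)=0$ if and only if its support has at most four points. In particular, the zeros of $c$ in $\mathcal P_{\rm symm}$ are exactly $\nu_0$ and $\nu_{\pi/4}$.
4. $c(\mathcal P)=[0,c_{\max}]$ with $0<c_{\max}<\infty$.

Let $S$ be the set of positive integers that are sums of two squares. For $n\in S$, the arithmetic random wave on $\mathbb R^2/\mathbb Z^2$ is
$$f_n(x)=\sum_{\lambda\in\mathbb Z^2,\ |\lambda|^2=n}a_\lambda e^{2\pi i\lambda\cdot x},$$
where the $a_\lambda$ are standard complex Gaussians, independent except that $a_{-\lambda}=\overline{a_\lambda}$. Let $N(f_n)$ be the number of components of its zero set. Let $\mu_n$ be the uniform probability measure on the points $\lambda/\sqrt n$, and let $\mathcal A\subset\mathcal P_{\rm symm}$ be the set of partial limits of $\mu_n$ as $n\to\infty$.

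**Theorem B (the torus).**

1. $|\mathbb E N(f_n)-c(\mu_n)\,n|\le17\sqrt n$ for every $n\in S$.
2. $c(\mathcal A)=[0,d_{\max}]$ with $d_{\max}>0$. There is a sequence $n_j\to\infty$ in $S$ with $\mathbb E N(f_{n_j})=\gamma n_j+o(n_j)$ if and only if $\gamma\in[0,d_{\max}]$.

### Previous work

Nazarov and Sodin [NS] proved that the constant exists for atomless spectral measures not supported on a line. In that setting they noted that it equals $\mathbb E\Phi$ [NS, §1.1.3].

Theorems A and B contain every theorem, proposition and corollary announced by Kurlberg and Wigman in [KW1]. The full proofs appeared in [KW2]. Positivity for measures on the circle with at least six support points is due to Ingremeau [I]. Beliaev, McAuley and Muirhead [BMM] extended continuity to other levels, under non-degeneracy conditions that exclude the Cilleruelo measures.

The only earlier proof of continuity on all of $\mathcal P$ that I know is the one in [KW2]. It tiles a large square by smaller squares, and controls the errors by uniform Kac–Rice bounds for zeros on curves and for "flips", the solutions of $f=\partial_1f=0$. It then couples nearby fields in $C^1$, shows that they are likely to be stable, and compares their nodal components. Limit measures supported on a line need a separate argument.

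### What is new

The contribution is the proof. We use $\mathbb E\Phi$ as the definition of the constant, and prove the pointwise bound
$$\Phi(f_\rho)\le 2+\frac{M^2}{|X|+Y^2}.$$
Here $X,Y$ are independent standard Gaussians, and the moments of $M$ are bounded uniformly in $\rho$, even as $\rho$ degenerates. Continuity of $c$ then follows from the continuous mapping theorem.

This removes the tiling, the two-dimensional Kac–Rice formula, the coupling, the quantitative stability estimates, the comparison of components and the separate treatment of degenerate limits. The Nazarov–Sodin existence theorem is not used either. The same argument shows that $\mathbb E N(f_\rho;\Omega)$ is continuous in $\rho$ for fixed $\Omega$, which is stated as a belief in [KW2, §2.1]; see §8.

Several ideas are borrowed, and are proved here in the form needed. Negative moments of a field and its gradient, and the barrier method, are used in [NS]. The barrier in §6 is a shortened form of Ingremeau's. The arc measures and convolutions in §7 come from [KKW, KW2, KW3].

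## 2. Standard tools

We give $C(\mathbb R^2)$ the topology of locally uniform convergence.

**(F1) Suprema.** For every disc $D$, multi-index $\alpha$ and $2<q<\infty$,
$$\mathbb E\sup_D|\partial^\alpha f_\rho|^q\le C(q,D)\,\bigl(\operatorname{Var}\partial^\alpha f_\rho(0)\bigr)^{q/2}.$$
To see this, take expectations in Sobolev's inequality $\sup_D|g|^q\le C\int_D(|g|^q+|\nabla g|^q)$. Since $|\xi|\le1$, each differentiation multiplies the variance by at most $4\pi^2$.

**(F2) Convergence in law.** If $\rho_j\to\rho$ in $\mathcal P$, then $f_{\rho_j}\to f_\rho$ in law in $C(\mathbb R^2)$. Indeed, the covariances converge, and (F1) with the Arzelà–Ascoli theorem gives tightness.

We also quote three classical results.

**(F3) Rice's formula in one variable** [AW, Ch. 3]. A centred Gaussian process $U$ on an interval, with $C^1$ paths and variance $1$, has on average $\frac1\pi\int\sqrt{\operatorname{Var}U'(t)}\,dt$ zeros. Hence $f_\rho$ has on average at most $2L$ zeros on a piecewise smooth curve of length $L$.

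**(F4) Gaussian supports** [Bo, §3.6]. The support of a centred Gaussian measure on a separable Banach space is a closed linear subspace.

**(F5) Hecke's theorem** [H]. Every open sector with vertex $0$ contains infinitely many Gaussian primes whose norm is a rational prime $p\equiv1\pmod4$.

## 3. The main estimate

Let $B$ be the open unit disc.

**Lemma 1.** Let $g$ be smooth, with $g(0)\neq0$ and $\|D^2g\|\le K$ on $B$, where $K>0$. Then
$$|G(g)|\ge\pi\min\{r^2,\tfrac14\},\qquad\text{where } r^2=\frac{2|g(0)|}{K}+\frac{|\nabla g(0)|^2}{K^2}.$$

*Proof.* We may assume $g(0)>0$. For $x\in B$, Taylor's formula gives
$$g(x)\ge g(0)+\nabla g(0)\cdot x-\frac K2|x|^2=\frac K2\Bigl(r^2-\Bigl|x-\frac{\nabla g(0)}K\Bigr|^2\Bigr).$$
The right side is positive on an open disc $\Delta$ of radius $r$ that contains $0$. If $r>\frac12$, shrink $\Delta$ towards $0$ until its radius is $\frac12$. In either case we get a disc of radius $\min\{r,\frac12\}$ that contains $0$ and lies in $\Delta\cap B$. It therefore lies in $G(g)$. ∎

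Call a smooth function $g$ *regular* if $g$ and $\nabla g$ have no common zero.

**Lemma 2.** We have $\sup_{\rho\in\mathcal P}\mathbb E\,\Phi(f_\rho)^{5/4}<\infty$. Moreover, each $f_\rho$ is almost surely regular.

*Proof.* Write $f=f_\rho$. If $\rho=\delta_0$, then $f$ is almost surely a nonzero constant, so it is regular and $\Phi(f)=0$. Otherwise, order the coordinates so that
$$\sigma^2:=\operatorname{Var}\partial_1f(0)\ge\operatorname{Var}\partial_2f(0).$$
Then $0<\sigma\le2\pi$. Put
$$X=f(0),\qquad Y=\frac{\partial_1f(0)}\sigma,\qquad W=\frac1{|X|+Y^2},\qquad M=1+\frac1\sigma\sup_B\|D^2f\|.$$

Since $f$ has constant variance, $X$ and $Y$ are independent standard Gaussians. As $W\le|X|^{-2/3}|Y|^{-2/3}$, the norm $\|W\|_{4/3}$ is a finite absolute constant. Every second derivative of $f$ has variance at most $4\pi^2\sigma^2$, so (F1) bounds $\|M^2\|_{20}$ by an absolute constant.

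Apply Lemma 1 with $K=\sigma M$. Since $\sigma\le2\pi$ and $M\ge1$, we have $\pi r^2\ge(|X|+Y^2)/M^2$. Hence
$$\Phi(f)\le2+M^2W.$$
Hölder's inequality gives $\|\Phi(f)\|_{5/4}\le2+\|M^2\|_{20}\|W\|_{4/3}$, which proves the first claim.

By stationarity, $\bigl(|f(x)|+\sigma^{-2}(\partial_1f(x))^2\bigr)^{-1}$ has the finite mean $\mathbb EW$ at every $x$. By Fubini's theorem it is almost surely locally integrable. Near a common zero $z$ of $f$ and $\nabla f$, it would be at least a positive multiple of $|x-z|^{-2}$, which is not locally integrable in the plane. So almost surely there is no such $z$. ∎

For regular $g$, the implicit function theorem gives the following local picture.

> **(∗)** Each zero of $g$ has an open neighbourhood in which the zero set is a single smooth arc. The arc divides the neighbourhood into two connected pieces and borders both. On one piece $g>0$, and on the other $g<0$.

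In particular, the zero set has area zero, and each zero lies on the boundary of exactly two domains.

## 4. Counting components: proof of Theorem A(1)

Let $g$ be regular, and let $Z$ be the number of its zeros on $\partial\Omega$. Call a domain *inner* if its closure lies in $\Omega$.

*There are exactly $N(g;\Omega)$ inner domains.* A component of $g^{-1}(0)$ contained in $\Omega$ is a smooth Jordan curve, and its interior lies in $\Omega$ by convexity. Assign to it the domain adjacent to it on the inside. This is a bijection onto the inner domains. Indeed, the closure of an inner domain is a compact connected planar surface with smooth boundary, and exactly one of its boundary curves encloses it.

*At most $2Z+1$ other domains meet $\Omega$.* The closure of such a domain $D$ meets the connected set $\partial\Omega$. So either $\partial\Omega\subset D$, which holds for at most one $D$, or $\partial\Omega$ contains a point of $\partial D$. Such a point is a zero, and each zero borders only two domains.

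Each domain $D$ contributes $|D\cap\Omega|/|D|$ to the integral $\int_\Omega dx/|G_x|$. This contribution is at most $1$, and it equals $1$ if $D$ is inner. Let $\Omega'$ be the part of $\Omega$ covered by domains that are not inner. Then
$$0\le\int_\Omega\frac{dx}{|G_x|}-N(g;\Omega)=\int_{\Omega'}\frac{dx}{|G_x|}\le2Z+1.\tag{1}$$

Now take $g=f_\rho$. By stationarity, the first integral has mean $c(\rho)|\Omega|$, which is finite by Lemma 2. By (F3), $\mathbb EZ\le2L$. Taking expectations in (1) proves Theorem A(1). ∎

An unbounded domain is never inner, so (1) also gives
$$|\Omega|\cdot\mathbb E\bigl[\Phi(f_\rho)\,\mathbf 1\{G(f_\rho)\text{ is unbounded}\}\bigr]\le4L+1.$$
Letting $\Omega$ grow shows that this expectation is zero. Thus
$$\text{almost surely, }G(f_\rho)\text{ is bounded or has infinite area.}\tag{2}$$

(All these quantities are measurable. The function $(x,g)\mapsto|G_x(g)|$ is lower semicontinuous, and the set of $(x,g)$ for which $G_x(g)$ meets a given open set is open. Both facts follow from the first paragraph of the next proof, which does not use regularity.)

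## 5. Continuity: proof of Theorem A(2)

**Lemma 3.** Let $g$ be regular with $g(0)\ne0$, and suppose that $G=G(g)$ is bounded or has infinite area. Then $\Phi:C(\mathbb R^2)\to[0,\infty]$ is continuous at $g$.

*Proof.* Assume $g(0)>0$, and let $g_j\to g$. The connected open set $G$ is an increasing union of compact connected sets containing $0$. On each of these sets $g_j>0$ for large $j$, so the set lies in $G(g_j)$. Hence $\liminf|G(g_j)|\ge|G|$. This settles the case $|G|=\infty$.

Suppose $G$ is bounded. By (∗), $\overline G$ has an open neighbourhood $V$ such that $g<0$ on $V\setminus\overline G$. So for small $\varepsilon>0$, the function $g$ is negative on the compact set $\{x:\operatorname{dist}(x,G)=\varepsilon\}$. For large $j$, $g_j$ is negative there too, and $g_j(0)>0$. Therefore
$$G(g_j)\subset\{x:\operatorname{dist}(x,G)<\varepsilon\}.$$
Letting $\varepsilon\to0$ gives $\limsup|G(g_j)|\le|\overline G|=|G|$. ∎

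Let $\rho_j\to\rho$ in $\mathcal P$. By Lemma 2, (2) and Lemma 3, $\Phi$ is almost surely continuous at $f_\rho$. By (F2) and the continuous mapping theorem, $\Phi(f_{\rho_j})\to\Phi(f_\rho)$ in law. These variables are uniformly integrable by Lemma 2, so their means converge. That is, $c(\rho_j)\to c(\rho)$. ∎

## 6. Zeros of the constant: proof of Theorem A(3) and A(4)

By (2), $c(\rho)>0$ if and only if $G(f_\rho)$ is bounded with positive probability. Let $\rho$ be supported on the unit circle, and write $f=f_\rho$. Given linearly independent vectors $u,v$, we use the coordinates $s=2\pi u\cdot x$ and $t=2\pi v\cdot x$.

**At most four support points.** The support lies in $\{\pm u,\pm v\}$ for some linearly independent $u,v$. Thus
$$f=a\cos(s-s_0)+b\cos(t-t_0),\qquad a,b\ge0,\quad |s_0|,|t_0|\le\pi.$$
The amplitudes $a,b$ are independent and at least one has a density, so $a\ne b$ almost surely. Exchanging the coordinates and changing the sign of $f$ if necessary, assume $a>b$ and $f(0)>0$.

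Then $f$ increases along the segment from $(0,0)$ to $(s_0,0)$, and $f\ge a-b>0$ on the whole line $s=s_0$. So $G(f)$ is unbounded, and $c(\rho)=0$.

**More than four support points.** The support contains three pairwise non-parallel unit vectors $u,v,w$. Label them so that $|\det(u,v)|$ is largest among the three pairs. By Cramer's rule, $w=\alpha u+\beta v$ with $0<|\alpha|,|\beta|\le1$. The strict triangle inequality gives $|\alpha|+|\beta|>1$, and hence
$$\kappa:=\tfrac12(\cos\pi\alpha+\cos\pi\beta)<0.$$
On $Q=\{|s|\le\pi,\ |t|\le\pi\}$, consider
$$h_0=\cos s+\cos t,\qquad h_1=\cos(\alpha s+\beta t)+\tfrac12(\cos\pi\alpha-\cos\pi\beta)\cos s.$$
On $\partial Q$ we have $h_0\le0$, with equality only at $(\pm\pi,0)$ and $(0,\pm\pi)$. At these four points $h_1=\kappa<0$. By compactness, for small $\varepsilon>0$ the function $h=h_0+\varepsilon h_1$ is negative on $\partial Q$ and positive at $0$.

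We claim that $h$ lies in the support of the law of $f$ in $C(Q)$. If a finite signed measure $m$ on $Q$ annihilates that support, then
$$0=\mathbb E\Bigl(\int f\,dm\Bigr)^2=\int|\widehat m|^2\,d\rho,\qquad\text{where }\widehat m(\xi)=\int e^{2\pi i\xi\cdot x}\,dm(x).$$
The continuous function $\widehat m$ therefore vanishes at $u,v,w$, so $\int h\,dm=0$. The claim follows from (F4) and the Hahn–Banach theorem.

So with positive probability $f<0$ on $\partial Q$ and $f(0)>0$. On this event $G(f)\subset Q$. Hence $c(\rho)>0$.

A measure in $\mathcal P_{\rm symm}$ with at most four support points is uniform on a single orbit $\{i^ke^{i\theta}\}$. Invariance under conjugation forces $\theta\equiv-\theta\pmod{\pi/2}$, so the measure is $\nu_0$ or $\nu_{\pi/4}$. This proves A(3).

Finally, $c$ is continuous and nonnegative on the compact convex set $\mathcal P$. It vanishes at $\nu_0$ and is positive at the uniform measure on the circle. This proves A(4). ∎

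## 7. The torus: proof of Theorem B

**Part 1.** The field $F(x)=f_n(x/\sqrt n)$ has the law of a constant multiple of $f_{\mu_n}$. Let $\Omega=(0,\sqrt n)^2$, so that $L=4\sqrt n$, and let $Z$ count the zeros of $F$ on $\partial\Omega$.

On the torus $\mathbb R^2/\sqrt n\,\mathbb Z^2$, the nodal components that miss the image of $\partial\Omega$ are exactly those counted by $N(F;\Omega)$. Every other component contains the image of a zero on $\partial\Omega$. Hence
$$N(F;\Omega)\le N(f_n)\le N(F;\Omega)+Z.$$
Theorem A(1) and (F3) now give
$$-16\sqrt n-1\le\mathbb EN(f_n)-c(\mu_n)\,n\le8\sqrt n.$$

**Part 2.** The set $\mathcal A$ is closed in $\mathcal P$, hence compact. It contains $\nu_0$, because $\mu_{4^j}=\nu_0$ for all $j$. We show that every $\mu\in\mathcal A$ is joined to the uniform measure by a path in $\mathcal A$.

For $0\le t\le\pi$, let $\tau_t$ be the law of $e^{itU}$, where $U$ is uniform on $[-1,1]$. Write $*$ for convolution on the circle. Then $t\mapsto\mu*\tau_t$ is a continuous path from $\mu$ to the uniform measure.

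Fix $t$, and take $n_j\to\infty$ with $\mu_{n_j}\to\mu$. By (F5), choose Gaussian primes $z_j=\sqrt{p_j}\,e^{i\theta_j}$ with $p_j\equiv1\pmod 4$ prime, $p_j>n_j$ and $0<\theta_j<1/j$. Put $k_j=\lfloor t/\theta_j\rfloor$. By unique factorisation, the Gaussian integers of norm $n_jp_j^{k_j}$ are listed without repetition by
$$\lambda\,z_j^{\,l}\,\overline{z_j}^{\,k_j-l},\qquad|\lambda|^2=n_j,\quad0\le l\le k_j.$$
Since $\theta_j\to0$ and $k_j\theta_j\to t$, it follows that
$$\mu_{n_jp_j^{k_j}}=\mu_{n_j}*\frac1{k_j+1}\sum_{l=0}^{k_j}\delta_{\exp(i(2l-k_j)\theta_j)}\longrightarrow\mu*\tau_t.$$
So the path lies in $\mathcal A$.

Thus $\mathcal A$ is compact and connected, and it contains both $\nu_0$ and the uniform measure. By Theorem A(2) and A(3), $c(\mathcal A)=[0,d_{\max}]$ with $d_{\max}>0$.

By Part 1, for $n_j\to\infty$ we have $\mathbb EN(f_{n_j})/n_j\to\gamma$ if and only if $c(\mu_{n_j})\to\gamma$. As $\mathcal P$ is compact and $c$ is continuous, such a sequence exists if and only if $\gamma\in c(\mathcal A)$. ∎

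## 8. A by-product: continuity in a fixed window

This section is not needed for Theorems A and B.

**Proposition C.** For every open disc or square $\Omega$, the function $\rho\mapsto\mathbb EN(f_\rho;\Omega)$ is continuous on $\mathcal P$.

*Proof.* By §4, $N(f_\rho;\Omega)$ is the integral of $1/|G_x|$ over the inner domains. By stationarity its mean is $\mathbb E\Psi(f_\rho)$, where
$$\Psi(g)=\Phi(g)\,\bigl|\{x\in\Omega:x+\overline{G(g)}\subset\Omega\}\bigr|\le|\Omega|\,\Phi(g).$$
As in §5, it suffices to show that $\Psi(g_j)\to\Psi(g)$ whenever $g_j\to g$ and $g$ satisfies the hypotheses of Lemma 3. If $G=G(g)$ has infinite area, this follows from $\Phi(g_j)\to0$.

Suppose $G$ is bounded, and let $T=\{x:x+G\subset\overline\Omega\}$. This set is closed and convex, so its boundary has area zero. The proof of Lemma 3 shows that each point of $G$ eventually lies in $G(g_j)$, and that $G(g_j)$ eventually lies in any given neighbourhood of $\overline G$.

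Hence the inclusion $x+\overline{G(g_j)}\subset\Omega$ eventually holds if $x$ is interior to $T$, and eventually fails if $x\notin T$. The same is true with $g$ in place of $g_j$. Dominated convergence and Lemma 3 give $\Psi(g_j)\to\Psi(g)$. ∎

Since $|\partial T|=0$, closed windows give the same expectation as open ones.
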